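\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}

\begin{document}

\begin{center}
{\LARGE\bf Analytical stability theory for Bragg-grating solitons\\[1mm] in a cubic-quintic medium}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

We prove that each of the two soliton families supported by a Bragg grating (BG) with the cubic-quintic nonlinearity contains spectrally stable solitons, at every velocity. The first family is stable near the upper edge of the gap; this includes the usual solitons of the cubic BG model. If the quintic coefficient $\nu$ is large enough and the velocity satisfies $c^2<13/15$, the \emph{entire} first family is stable, including flat-top solitons of arbitrarily large width. For quiescent solitons of the second family we find the exact stability border near the lower edge of the gap. It is given by a quadrature, and behaves as $1+\omega\simeq[54/(5\pi^2\nu)]^{1/3}$ at large $\nu$. The proofs rely on an exact reduction of the linearized problem to one scalar equation, and on a balance of radiation fluxes that is uniform in the soliton's width. No numerical input is used.

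\noindent PACS: 42.81.Dp, 42.65.Tg

\section{Introduction}

The stability of a soliton is usually explained by the fact that it minimizes the Hamiltonian at a fixed value of another conserved quantity. For the nonlinear Schr\"odinger (NLS) equation, this leads to the Vakhitov--Kolokolov (VK) criterion \cite{VK}. The explanation fails for solitons in a Bragg grating (BG). Their frequency lies in a gap between two bands, hence the Hamiltonian is unbounded from both sides, and a soliton that meets the VK criterion may still be destroyed by an oscillatory instability. Although BG solitons in Kerr media have long been known in an exact form \cite{exact} and observed in fibers \cite{Eggleton}, their stability has been established only by numerical and approximate methods.

A richer model, with self-focusing cubic and self-defocusing quintic terms, was introduced by Atai and Malomed \cite{AM}. They found two disjoint families of quiescent solitons, now called Type 1 and Type 2, and identified a stability region in each by simulations. Later works added motion, dispersive reflectivity and a second core, the stability again being tested numerically \cite{DA,IA}. In some of these extensions all the Type 2 solitons were found to be unstable \cite{IA}. Simulations have an intrinsic limitation here: they cannot rule out a very weak instability, nor reach the border between the families, where the soliton's width diverges.

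In this work, we treat the stability problem of Ref.~\cite{AM} analytically, for quiescent and moving solitons. We prove that Type 1 solitons are stable in a frequency interval whose width does not depend on the quintic coefficient $\nu$. At large $\nu$ this covers the whole family, provided that the velocity is below $\sqrt{13/15}\approx0.93$; at higher velocities it covers at least $80/81$ of the family's frequency range. We also prove that stable Type 2 solitons exist at every velocity, and that, near the lower edge of the gap, the VK criterion is necessary and sufficient for the quiescent ones. The precise statements are collected, as (I)--(III), at the end of Section 3.

\section{The model and its soliton solutions}

The model of Ref.~\cite{AM} can be written as
\begin{gather}
i(u_t+u_x)+v+\frac{\partial W}{\partial n_1}u=0,\qquad
i(v_t-v_x)+u+\frac{\partial W}{\partial n_2}v=0,\label{model}\\
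W=\tfrac14(n_1^2+n_2^2)+n_1n_2-\tfrac{\nu}{12}\left(n_1^3+9n_1^2n_2+9n_1n_2^2+n_2^3\right),\nonumber
\end{gather}
where $n_1=|u|^2$, $n_2=|v|^2$ and $\nu\ge0$. For a velocity $c=\tanh\theta$, we set $\gamma=\cosh\theta$ and
\[
X=\gamma(x-ct),\quad T=\gamma(t-cx),\quad u=e^{\theta/2}U,\quad v=e^{-\theta/2}V .
\]
Let $|U|^2=\rho+j$, $|V|^2=\rho-j$, and $F(\rho,j)=W(e^\theta(\rho+j),e^{-\theta}(\rho-j))$. Then
\begin{equation}
i(U_T+U_X)+V+\tfrac12(F_\rho+F_j)U=0,\qquad i(V_T-V_X)+U+\tfrac12(F_\rho-F_j)V=0.\label{rest}
\end{equation}
In terms of $\phi=\arg U-\arg V$ and $\psi=\arg U+\arg V$, these equations read
\begin{equation}
\begin{aligned}
\rho_T+j_X&=0,& j_T+\rho_X&=2\sqrt{\rho^2-j^2}\,\sin\phi,\\
\psi_T+\phi_X&=\frac{2\rho\cos\phi}{\sqrt{\rho^2-j^2}}+F_\rho,\qquad&
\phi_T+\psi_X&=-\frac{2j\cos\phi}{\sqrt{\rho^2-j^2}}+F_j .
\end{aligned}\label{polar}
\end{equation}

Solitons are localized solutions proportional to $e^{-i\omega T}$, with $|\omega|<1$. They are found by the same quadrature as in Ref.~\cite{AM}. The first equation in (\ref{polar}) gives $j=0$, and $\rho=a(X)$ has no zeros, since $U$ and $V$ cannot vanish together. We have $F(a,0)=2ag(a)$, where
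\begin{equation}
g(a)=g_1a-g_2a^2,\qquad g_1=\tfrac14(2\gamma^2+1),\qquad g_2=\tfrac16\nu\gamma(2\gamma^2+3).
\end{equation}
Below, derivatives of $F$ are taken at $(a,0)$, and we use the notation $s=\sin\phi$, $C=-\cos\phi$. With $\psi=\psi_0(X)-2\omega T$, and the prime standing for $d/dX$, the remaining equations are
\begin{equation}
a'=2as,\qquad \phi'=2\omega-2C+F_\rho,\qquad \psi_0'=F_j .\label{stat}
\end{equation}
They conserve $a(\omega-C+g)$, which vanishes for a soliton, hence
\begin{equation}
C=\omega+g(a),\qquad a'^2=4a^2(1-C^2).\label{quad}
\end{equation}
Thus $a(X)$ is an even single-humped function. Its peak value $a_0$ is the smallest positive root of $C^2=1$, which must be a simple root. The function $g$ attains its maximum,
\begin{equation}
\Delta=\frac{g_1^2}{4g_2}=\frac{3(2\gamma^2+1)^2}{32\,\nu\gamma(2\gamma^2+3)},\label{Delta}
\end{equation}
at $a_*=g_1/(2g_2)$. Type 1 solitons exist at $1-\omega<\Delta$ and have $C(a_0)=1$, $a_0<a_*$. Type 2 solitons exist at $1-\omega>\Delta$ and have $C(a_0)=-1$. For $c=0$ one recovers the border $\Delta=27/(160\nu)$ of Ref.~\cite{AM}, while the cubic model corresponds to $\Delta=\infty$.

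We will need the slope of the soliton's energy,
\[
Q=\int(|u|^2+|v|^2)\,dx=2\int a\,dX=2\int_0^{a_0}\frac{da}{\sqrt{1-C^2}},
\]
as a function of $\omega$ at fixed $c$ and $\nu$. For Type 1,
\[
Q=2\int_\omega^1\frac{dC}{\sqrt{(1-C^2)\,[\,g_1^2-4g_2(C-\omega)\,]}} .
\]
An increase of $\omega$ reduces both the interval and the integrand, therefore $dQ/d\omega<0$ throughout this family. For Type 2, we set $h=1+\omega+\Delta$, $\sqrt{g_2}\,(a-a_*)=\sqrt h\sin\vartheta$, and $\vartheta_0=\arcsin\sqrt{\Delta/h}$. This yields $\sqrt{g_2}\,Q=2\int_{-\vartheta_0}^{\pi/2}(2-h\cos^2\vartheta)^{-1/2}d\vartheta$, and
\begin{equation}
\sqrt{g_2}\,\frac{dQ}{d\omega}=I-\frac{\sqrt\Delta}{h\sqrt{1-\omega^2}},\qquad
I=\int_{-\vartheta_0}^{\pi/2}\frac{\cos^2\vartheta\,d\vartheta}{(2-h\cos^2\vartheta)^{3/2}} .\label{slope}
\end{equation}

Consider this expression in the interval $-1<\omega<-\Delta$, where $h<1$ and $\pi/(8\sqrt2)\le I\le\pi/2$. Let $S=\sqrt\Delta/(h^2\sqrt{1-\omega^2})$. The $\omega$-derivative of the second term in (\ref{slope}), including its sign, is at least $S$. The integrand of $I$ grows with $h$, and the motion of the lower limit contributes $-S(1+\omega)/[2(1-\omega)]>-S$ to $dI/d\omega$. Hence $dQ/d\omega$ increases strictly, starting from $-\infty$, and has at most one zero, $\omega_{\rm cr}$, in this interval.

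Further, $dQ/d\omega\ge0$ implies $\sqrt\Delta\le(\pi/2)h\sqrt{1-\omega^2}$. Since $h<1$, this gives $\Delta=O(1+\omega)$, hence $h=O(1+\omega)$, and a second use of the same inequality shows that
\begin{equation}
\Delta=O\big((1+\omega)^3\big)\qquad\text{if }\ \omega<-\Delta\ \text{ and }\ dQ/d\omega\ge0 .\label{small}
\end{equation}
At any fixed $\omega<0$, the slope (\ref{slope}) is positive for small $\Delta$. Therefore $\omega_{\rm cr}$ exists for large $\nu$ and tends to $-1$ as $\nu\to\infty$. By (\ref{small}), at this point $\vartheta_0\to0$ and $I\to\pi/(8\sqrt2)$, so that
\begin{equation}
1+\omega_{\rm cr}=\left(64\Delta/\pi^2\right)^{1/3}(1+o(1)),\qquad\nu\to\infty .\label{cr}
\end{equation}

\section{Stability of the two families}

An instability of a part of the cubic BG solitons was predicted by the variational approximation \cite{MT}, and the oscillatory instabilities were then computed from the linearized equations \cite{BPZ}. Their emergence from the edges of the continuous spectrum was analyzed near the integrable Thirring model \cite{KS}, whose own solitons were shown to be orbitally stable \cite{PS}. For nonintegrable translation-invariant systems, the closest results concern the Dirac equation with the scalar (Soler) nonlinearity. Spectral stability of its small solitons was proved in Ref.~\cite{BC}, and in the one-dimensional cubic case in Ref.~\cite{BCLM}. Both proofs use an $SU(1,1)$ symmetry, which fixes the dangerous eigenvalue near the edge of the second band; Eqs.~(\ref{model}) have no such symmetry. For the Soler model, VK-type instability \cite{CGG} and bounds on unstable eigenvalues \cite{ARSV} are known too. Conditions for eigenvalues to pass through zero were found for general spinor models in Ref.~\cite{BCS}. A recent numerical study of the generalized Thirring model \cite{JKC} notes that its authors know of no counterpart of the proof of Ref.~\cite{BC} for the vector interaction. We know of none for Eqs.~(\ref{model}), even at $\nu=0$. As in Refs.~\cite{BC,BCLM}, we consider low and high frequencies separately, and obtain a Schr\"odinger equation near the edge of the second band. The estimates must be different, as they have to hold for solitons of unlimited width.

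Let $R=\mathrm{diag}(e^{i\phi/2},e^{-i\phi/2})$, and let $N$ be $a$ times the Hessian of $F$ with respect to $(|U|^2,|V|^2)$. We add to the soliton $(U,V)$ a small perturbation
\[
e^{-i\omega T+i\psi_0/2}\left[\Psi(X)e^{-izT}+\bar\Phi(X)e^{i\bar zT}\right].
\]
The linearization of Eqs.~(\ref{rest}) gives, for $Y=(\Psi,\Phi)\in\mathbb C^4$,
\begin{equation}
Y'=\cA(z)Y,\quad \cA(z)=iz\Sigma+iJ(\omega+\sigma_1+\cV),\quad
\cV=\frac{F_\rho}{2}+\begin{pmatrix}RN\bar R&RNR\\ \bar RN\bar R&\bar RNR\end{pmatrix}.\label{lin}
\end{equation}
Here $\Sigma=\mathrm{diag}(\sigma_3,\sigma_3)$, $J=\mathrm{diag}(\sigma_3,-\sigma_3)$, the Pauli matrix $\sigma_1$ acts in each block, and $\cV$ is Hermitian. As $\cV$ decays exponentially, the essential spectrum in $z$ is real. We call the soliton \emph{stable} if it is spectrally stable, i.e., if Eq.~(\ref{lin}) has no nonzero solution in $L^2$ with $\Im z>0$. Due to the symmetry $(\Psi,\Phi,z)\to(\bar\Phi,\bar\Psi,-\bar z)$, we may take $\Re z\ge0$.

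This definition does not depend on the frame. Indeed, $T=t/\gamma-cX$, so the mode at fixed $t$ is $e^{iczX}Y$. Solutions of (\ref{lin}) grow or decay at the rates $|\Im\sqrt{(z\pm\omega)^2-1}|\ge\Im z$, hence the extra factor does not affect square integrability.

We consider Type 1 solitons with $\omega>0$, and Type 2 solitons with $\omega<-\Delta$. To the latter we apply the substitution $(U,V)\to(\bar U,-\bar V)$, which preserves the form of Eqs.~(\ref{rest}) and reverses the signs of $\omega$, $F$, $g_1$, $g_2$ and $C$. Until the results are collected, we may therefore assume in both cases that $\omega>0$ and $\inf C>0$. The VK condition is then $dQ/d\omega\le0$.

We first reduce the problem to a scalar equation. Perturbations of Eqs.~(\ref{polar}) proportional to $e^{-izT}$ obey
\begin{align}
-iz\rho_1+j_1'&=0,\label{l1}\\
-izj_1+\rho_1'&=2s\rho_1-2aC\phi_1,\label{l2}\\
-iz\psi_1+\phi_1'&=-2s\phi_1+F_{\rho\rho}\rho_1+F_{\rho j}j_1,\label{l3}\\
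-iz\phi_1+\psi_1'&=(2C/a+F_{jj})j_1+F_{\rho j}\rho_1.\label{l4}
\end{align}
The vector $(\rho_1/\sqrt a,\,j_1/\sqrt a,\,\sqrt a\,\phi_1,\,\sqrt a\,\psi_1)$ is obtained from $(\bar R\Psi,R\Phi)$ by a constant invertible matrix. We introduce
\[
D=\partial_X+s,\qquad D^*=-\partial_X+s,\qquad H=D^*D;
\]
similar factorizations are familiar for the NLS equation \cite{CGNT}. For $z\neq0$, put $j_1=iz\sqrt a\,y$ and $\phi_1=f/\sqrt a$. Then Eq.~(\ref{l1}) gives $\rho_1=\sqrt a\,Dy$, and Eq.~(\ref{l2}) gives $(H-z^2)y=2Cf$. Adding $iz$ times Eq.~(\ref{l4}) to the derivative of Eq.~(\ref{l3}), we eliminate $\psi_1$:
\[
(H-z^2)f=D^*aF_{\rho\rho}Dy+z^2(2C+aF_{jj})y+iz(D^*aF_{\rho j}-aF_{\rho j}D)y .
\]
Thus $\cP(z)y=0$, where, with $M=C+aF_{jj}/2$,
\begin{equation}
\cP(z)=(H-z^2)\frac1C(H-z^2)-4z^2M-2D^*aF_{\rho\rho}D+2iz(aF_{\rho j}D-D^*aF_{\rho j}).\label{pencil}
\end{equation}
The steps are reversible, $\psi_1$ being recovered from Eq.~(\ref{l3}). Hence unstable modes correspond exactly to nonzero solutions $y$ in the Sobolev space $H^4$. All the coefficients of $\cP$, as a polynomial in $z$, are symmetric operators.

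The constant term is $\cP(0)=D^*LD$, with the Sturm--Liouville operator $L=DC^{-1}D^*-2aF_{\rho\rho}$. Differentiation of Eqs.~(\ref{stat}) in $X$ and in $\omega$ yields
\[
L(a'/\sqrt a)=0,\qquad Lr_0=4\sqrt a,\qquad\langle Lr_0,r_0\rangle=2\,dQ/d\omega,\qquad r_0\equiv a^{-1/2}\partial_\omega a .
\]
The essential spectrum of $L$ is positive and $a'$ has one zero, so $L$ has exactly one negative eigenvalue. The range of $D$ consists of all functions $r$ orthogonal to $\sqrt a$. Indeed, $D^*\sqrt a=0$, and for such $r$ the function $y=a^{-1/2}\int_{-\infty}^X\sqrt a\,r$ is a square-integrable solution of $Dy=r$. In other words, the range of $D$ is the $L$-orthogonal complement of $r_0$.

The standard argument \cite{VK} now applies. If $dQ/d\omega>0$, then $r_0$ is a positive direction of $L$, and its complement must contain a negative one. Conversely, let $r$ be a negative direction in that complement. Then $L\ge0$ on the $L$-orthogonal complement of $r$, which contains $r_0$. The value $\langle Lr_0,r_0\rangle=0$ would imply $Lr_0=0$ by the Cauchy--Schwarz inequality, so $\langle Lr_0,r_0\rangle>0$. Therefore,
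\begin{equation}
\cP(0)\ge0\quad\text{if and only if}\quad dQ/d\omega\le0 .\label{VK}
\end{equation}

Suppose that $c=0$ and $dQ/d\omega>0$. Then $F_{\rho j}=0$, and $\cP(i\lambda)$ is self-adjoint for $\lambda\ge0$. Its essential spectrum starts at $(1-\omega^2+\lambda^2)^2/\omega+4\omega\lambda^2>0$. The bottom of its spectrum is continuous in $\lambda$, and is negative at $\lambda=0$ by (\ref{VK}). It is positive at large $\lambda$, because $C\le1$ gives
\[
\langle\cP(i\lambda)y,y\rangle\ge(\lambda^4-K\lambda^2)\|y\|^2+(2\lambda^2-K)\|Dy\|^2
\]
with a constant $K$. Hence zero is an eigenvalue of $\cP(i\lambda)$ at some $\lambda>0$, and we conclude:

\medskip\noindent(A) \emph{A quiescent soliton with $\inf C>0$ that violates the VK condition has a purely growing mode.}\medskip

Suppose now that $dQ/d\omega\le0$, with any $c$, and that $y$ is an unstable mode. Then $z$ and $\bar z$ are distinct roots of the real polynomial
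\[
\langle\cP(\zeta)y,y\rangle=q_4\zeta^4-q_2\zeta^2+q_1\zeta+q_0,\qquad q_4=\int\frac{|y|^2}{C}\,dX,\quad q_0\ge0 .
\]
There is no cubic term, so the other two roots have the sum $-2\Re z$. Their product is $q_0/(q_4|z|^2)\ge0$. Vieta's formula for the quadratic term then gives $4(\Re z)^2-|z|^2\ge q_2/q_4$. On the other hand, completing the square, we find
\[
q_2=\int\left[\frac{2|Dy|^2}{C}-\frac{2C'}{C^2}\Re(\bar yDy)+4M|y|^2\right]dX\ge\int\left[4M-\frac{C'^2}{2C^3}\right]|y|^2dX .
\]
This proves the following bound, which involves no small parameter:

\medskip\noindent(B) \emph{If $\inf C>0$ and the VK condition holds, every unstable eigenvalue satisfies}
\begin{equation}
3(\Re z)^2-(\Im z)^2\ge\Lambda\equiv\inf_X\left[4MC-\frac{C'^2}{2C^2}\right].\label{bound}
\end{equation}

To evaluate $\Lambda$, write $M=\omega+\Gamma-a\,dg/da$, where $\Gamma=(F_\rho+aF_{jj})/2$. A monomial $|U|^{2m}|V|^{2n}$ in $F$ contributes $(m-n)^2a^{m+n-1}/2$ to $\Gamma$, hence
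\begin{equation}
\Gamma=(2\gamma^2-1)\left[\frac{4g_1a}{2\gamma^2+1}-\frac{9g_2a^2}{2\gamma^2+3}\right].\label{Gamma}
\end{equation}
For Type 1, the linear function $(M-\omega)/a$ equals $(6\gamma^2-5)/4>0$ at $a=0$, and has the sign of $15-2\gamma^2$ at $a=a_*$. Thus $M\ge\omega$ if $c^2<13/15$. Also, $0\le a\,dg/da\le C-\omega$, whence $C'^2/(2C^2)\le2(1-\omega/C)^2\le8C/(27\omega)$. It follows that
\begin{equation}
\Lambda\ge4\omega^2-8/27>0\qquad\text{for Type 1 with } c^2<13/15,\ \ \omega>\sqrt{2/27}.\label{explicit}
\end{equation}

It remains to exclude high-frequency oscillatory modes. We do this for small $\eps=\sqrt{1-\omega^2}$ and fixed $c$. Let $\tau=\eps X$, $b=a/a_0$ and $\mu=g_2a_0^2/(1-\omega)$. Since $g(a_0)=1-\omega$, we have $g_1a_0=(1-\omega)(1+\mu)$, and
\begin{equation}
\frac{1-\omega}{\Delta}=\frac{4|\mu|}{(1+\mu)^2}.\label{mu}
\end{equation}
Type 1 corresponds to $0\le\mu<1$, the flat-top limit being $\mu\to1$, and Type 2 to $\mu<-1$. We assume $-2\le\mu<1$, and denote by $K$ constants independent of $\eps$, $\mu$ and $z$. Equations (\ref{quad}) and (\ref{Gamma}) become
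\begin{gather}
b_\tau^2=4b^2(1-b)(1-\mu b)\frac{1+C}{1+\omega},\label{b}\\
\Gamma=(1-\omega)w(b),\qquad w(b)=(2\gamma^2-1)\left[\frac{4(1+\mu)b}{2\gamma^2+1}-\frac{9\mu b^2}{2\gamma^2+3}\right].\label{w}
\end{gather}
Moreover, $C-1$, $M-1$ and $C'$ are $O(\eps^2)$, hence $\Lambda=4+O(\eps^2)$.

Let $\pm\tau_f$ be the soliton's fronts, defined by $b=1/2$, and let $d(\tau)=\big||\tau|-\tau_f\big|$ be the distance to the nearest one. No bound on $\tau_f$ is assumed. For small $\eps$, Eq.~(\ref{b}) gives $b(1-b)\le|b_\tau|\le4b\sqrt{1-b}$. Consequently,
\begin{equation}
b\le e^{-d}\ \ (|\tau|\ge\tau_f),\qquad 1-b\le e^{-d}\ \ (|\tau|\le\tau_f),\qquad |b_\tau|\le4e^{-d/2}.\label{tails}
\end{equation}
The right-hand side of (\ref{b}) is a polynomial in $b$ with bounded coefficients, so $|b_{\tau\tau\tau}|\le K|b_\tau|$, and interpolation on unit intervals gives $|b_{\tau\tau}|\le Ke^{-d/2}$. The relations $s=\eps b_\tau/(2b)$ and $s_\tau=-C\phi_\tau$ then yield $b|\phi_\tau|\le Ke^{-d/2}$. As $a_0$ and $\nu a_0^2$ are $O(\eps^2)$, we obtain
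\begin{equation}
|\cV|\le K\eps^2b,\qquad|\cV_\tau|\le K\eps^2e^{-d/2}.\label{Vb}
\end{equation}

Let $Y$ be a mode with $z=\alpha+i\beta$, $\alpha\ge1$, $\beta>0$. We will show that its two components can exchange flux only at the fronts. If $\cV$ is omitted, $\cA(\alpha)$ consists of two blocks of norm $O(\alpha)$, whose squares are $-\kappa^2$ and $-\kappa^2+4\omega\alpha$, where $\kappa^2=(\alpha+\omega)^2-1$ and $\alpha\le\kappa\le2\alpha$. On the two circles $|\lambda\mp i\kappa|=1/4$ we have $\alpha/4\le|\lambda^2+\kappa^2|\le2\alpha$, while $|\lambda^2+\kappa^2-4\omega\alpha|\ge\alpha$ on and inside them. The identity $(B-\lambda)^{-1}=(B+\lambda)(B^2-\lambda^2)^{-1}$, applied to each block $B$, shows that the resolvent on the circles is bounded uniformly in $\alpha$. Therefore the spectral projector $\Pi(X)$ of the full matrix $\cA(\alpha)$, associated with these circles, obeys
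\[
\Pi=\mathrm{diag}(1,1,0,0)+O(\eps^2),\qquad|\Pi'|\le K|\cV'| .
\]
Since $\cA(\alpha)^*J=-J\cA(\alpha)$ and the circles are invariant under $\lambda\to-\bar\lambda$, the matrix $J\Pi$ is Hermitian. We define two fluxes,
\[
f_1=Y^*J\Pi Y=\Psi^*\sigma_3\Psi+O(\eps^2)|Y|^2,\qquad
f_2=Y^*J(\Pi-1)Y=\Phi^*\sigma_3\Phi+O(\eps^2)|Y|^2 .
\]
When they are differentiated with the help of $Y'=(\cA(\alpha)-\beta\Sigma)Y$, the terms containing $\cA(\alpha)$ cancel exactly, because it commutes with $\Pi$. What remains is
\[
f_1'=-2\beta|\Psi|^2+O(\beta\eps^2+|\cV'|)|Y|^2,\qquad
f_2'=-2\beta|\Phi|^2+O(\beta\eps^2+|\cV'|)|Y|^2 .
\]
Integrating the sum over the whole line, and then each equation over a half-line, we get
\begin{equation}
\beta\int|Y|^2dX+\sup|f_1|+\sup|f_2|\le K\int|\cV'|\,|Y|^2dX .\label{balance}
\end{equation}
In particular, $\beta\le K\eps^3$.

Next we separate incoming and outgoing waves. Each of the vectors $Z=\Psi$ and $Z=\sigma_3\Phi$ satisfies $Z'=i\sigma_3(m+\sigma_1)Z+O(|\cV Y|)$, with $m=z+\omega$ and $m=z-\omega$, respectively. In either case, let $\eta=Z_1-Z_2$ and $\chi=Z_1+Z_2$, so that $Z^*\sigma_3Z=\Re(\bar\eta\chi)$ and
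\begin{equation}
\eta'=i(m+1)\chi+O(|\cV Y|),\qquad\chi'=i(m-1)\eta+O(|\cV Y|).\label{etachi}
\end{equation}
The numbers $m$, $k=\sqrt{m^2-1}$ and $\xi=k/(m+1)$ lie in the open first quadrant, with $|\xi|\le1$ and $\Im k\ge\Im\xi$. The amplitudes $A_\pm=\chi\pm\xi\eta$ satisfy $A_\pm'=\pm ikA_\pm+O(|\cV Y|)$ and are bounded, therefore
\begin{equation}
|A_\pm(X)|\le K\int_0^\infty e^{-l\Im k}\,|\cV Y|(X\mp l)\,dl .\label{Apm}
\end{equation}

We now argue by contradiction, in the manner of proofs of the limiting absorption principle \cite{Agmon}. Suppose that there is a sequence of such modes with $\eps\to0$, along which $\mu$ converges, and that the limit of the function (\ref{w}) satisfies
\begin{equation}
w(b)>0\quad\text{for }0<b\le1 .\label{rep}
\end{equation}
We pass to subsequences freely. For the component $\Phi$, either $|\xi|/\eps\to\infty$, or $2\xi/\eps$ tends to a finite limit $k_0$. In the latter case $2(m-1)/\eps^2\to k_0^2$, which is real because $\beta\le K\eps^3$. Thus either $k_0>0$ or $k_0=i|k_0|$. We fix $0<\delta<1/8$ such that $\delta^2<w(1)$ and, if $k_0$ exists, $\delta^2\ne w(1)-k_0^2$. Constants may now depend on $\delta$ and $k_0$. The modes are normalized by
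\begin{equation}
\max_\tau e^{-\delta d}|Y|=1 .\label{norm}
\end{equation}
By (\ref{Vb}), the right-hand side of (\ref{balance}) is then $O(\eps^2)$. Using also (\ref{tails}) and (\ref{Apm}), we find, for both components,
\begin{equation}
|\Re(\bar\eta\chi)|\le K\eps^2e^{2\delta d},\qquad
|A_{\rm in}(\tau)|\le K\eps\int_{|\tau|}^\infty b\,e^{\delta d}\,d\tilde\tau\le K\eps e^{\delta d(\tau)},\label{in}
\end{equation}
where $A_{\rm in}$ means $A_-$ for $\tau\ge0$ and $A_+$ for $\tau<0$.

Any component with $|\xi|/\eps\to\infty$ is $o(1)e^{\delta d}$, uniformly in $\tau$. Indeed, if $\Re\xi\ge|\xi|/2$, then (\ref{in}) gives
\[
|\eta|^2\Re\xi\le|\Re(\bar\eta\chi)|+|\eta A_{\rm in}|\le K\eps e^{2\delta d},\qquad|\chi|\le|\eta|+|A_{\rm in}| .
\]
Otherwise $\Im k\ge|\xi|/2\gg\eps$, and (\ref{Apm}) gives $|A_\pm|\le K\eps^2e^{\delta d}/|\xi|$. Then $\eta=(A_+-A_-)/(2\xi)$ and $\chi=(A_++A_-)/2$ are again $o(1)e^{\delta d}$.

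This always applies to $\Psi$, for which $\Re m\ge3/2$ and $|\xi|^2\ge1/5$. In view of (\ref{norm}), it cannot apply to $\Phi$ as well. Hence $k_0$ exists. From now on, $\eta=\Phi_1+\Phi_2$ and $\chi=\Phi_1-\Phi_2$. By (\ref{in}), the function $p=2i\chi/\eps$ is bounded by $Ke^{\delta d}$. The last term in the second equation (\ref{etachi}) is exactly $-i[(\cV Y)_3+(\cV Y)_4]$. Since $Y=(0,0,\eta,\eta)/2+o(1)e^{\delta d}$ and $N_{11}+N_{22}-2N_{12}=aF_{jj}$, we have
\[
(\cV Y)_3+(\cV Y)_4=\tfrac12\left(F_\rho+N_{11}+N_{22}-2CN_{12}\right)\eta+o(\eps^2)e^{\delta d}=\Gamma\eta+o(\eps^2)e^{\delta d}.
\]
Equations (\ref{etachi}) and (\ref{in}) thus take the form
\begin{gather}
\eta_\tau=p+o(1)e^{\delta d},\qquad p_\tau=[w(b)-k_0^2]\eta+o(1)e^{\delta d},\qquad\Im(\bar\eta p)=O(\eps)e^{2\delta d},\label{slow}\\
|p\mp(ik_0+o(1))\eta|\le Ke^{-d/2}\qquad\text{for }\pm\tau\ge\tau_f .\label{rad}
\end{gather}

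Let the maximum in (\ref{norm}) be attained at $\tau_0$. These estimates are symmetric under reflection, so we may take $\tau_0\ge0$. By the Arzel\`a--Ascoli theorem, $b(\tau_0+\tau)$ and $e^{-\delta d(\tau_0)}(\eta,p)(\tau_0+\tau)$ converge locally uniformly. Keeping the same letters for the limits, we have
\begin{equation}
\eta_{\tau\tau}=[w(b)-k_0^2]\eta,\qquad\Im(\bar\eta\eta_\tau)=0,\qquad|\eta|\le Ke^{\delta|\tau|},\qquad\eta(0)\ne0 .\label{limit}
\end{equation}
There are three possible locations of the maximum, and each leads to a contradiction.

First, it may lie far outside the soliton: $\tau_0-\tau_f\to+\infty$. Then (\ref{rad}) gives $\eta_\tau=ik_0\eta$, so $|\eta|$ is nonincreasing. But (\ref{norm}) gives $|\eta|\le Ke^{\delta\tau}$ for all $\tau$. Letting $\tau\to-\infty$, we find $\eta\equiv0$.

Second, it may lie deep in the flat top: $\tau_0-\tau_f\to-\infty$. Then $b\equiv1$ and, since $d(\tau_0+\tau)-d(\tau_0)=\tau_0-|\tau_0+\tau|\le-\tau$, we have $|\eta|\le Ke^{-\delta\tau}$ on the whole line. A nonzero solution with this bound requires $w(1)-k_0^2=\delta^2$, which was excluded by the choice of $\delta$.

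Third, $\tau_0-\tau_f$ may be bounded. Then $b$ is positive and decays exponentially as $\tau\to+\infty$, where also $\eta_\tau-ik_0\eta=O(e^{-\tau/2})$. If $k_0>0$, the absence of flux gives $k_0|\eta|^2=-\Im[\bar\eta(\eta_\tau-ik_0\eta)]$. Hence $\eta$ and $\eta_\tau$ tend to zero, which is impossible for a nonzero solution at a positive energy in an integrable potential. If $k_0=i|k_0|$, the same asymptotic relation shows that $\eta$ is bounded as $\tau\to+\infty$. It is bounded as $\tau\to-\infty$ too. For bounded $\tau_f$, this follows from (\ref{rad}) with the other sign. For $\tau_f\to\infty$, the coefficient in (\ref{limit}) tends exponentially to $w(1)+|k_0|^2>\delta^2$, so the bound $Ke^{\delta|\tau|}$ rules out the growing solution. Now
\[
(|\eta|^2)_{\tau\tau}=2|\eta_\tau|^2+2\left[w(b)+|k_0|^2\right]|\eta|^2\ge0 .
\]
A bounded convex function is constant, and (\ref{rep}) forces $\eta\equiv0$. We have thus proved:

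\medskip\noindent(C) \emph{There is no sequence of solitons with fixed $c$, $\eps\to0$ and convergent $\mu\in[-2,1)$, satisfying (\ref{rep}) in the limit, each of which has an unstable eigenvalue with $\Re z\ge1$.}\medskip

For small $\eps$ we have $\Lambda>3$, so, under the VK condition, (B) leaves only unstable eigenvalues with $\Re z\ge1$. If the solitons of some class obeying the VK condition included unstable ones arbitrarily close to the edge of the gap, a subsequence of them would contradict (C), provided that $\mu\ge-2$ and (\ref{rep}) holds at all limit values of $\mu$. It remains to check this proviso.

For Type 1, the VK condition always holds and $0\le\mu\le1$. The ratio $w(b)/b$ is smallest at $b=1$. There it is linear in $\mu$, positive at $\mu=0$, and has the sign of $15-2\gamma^2$ at $\mu=1$. Hence (\ref{rep}) holds for all these $\mu$ if $c^2<13/15$. At any velocity, it holds if $4(1+\mu)\ge9\mu$, i.e., $\mu\le4/5$, which by (\ref{mu}) means $1-\omega\le(80/81)\Delta$. For Type 2 solitons obeying the VK condition, (\ref{small}) and (\ref{mu}) show that $\mu\to-1$ at the edge of the gap. Then $w$ is a positive multiple of $b^2$ at every velocity.

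Returning to the original sign of $\omega$, we arrive at the final results. For each $|c|<1$ there is a number $\Delta_0(c)>0$, \emph{independent of} $\nu\ge0$, such that the following is true, with $\Delta$ given by Eq.~(\ref{Delta}).

\medskip\noindent(I) \emph{A Type 1 soliton with $1-\omega<\Delta_0$ is stable if $c^2<13/15$ or if $1-\omega\le(80/81)\Delta$. In particular, for $c^2<13/15$ the whole family is stable as soon as $\nu$ is so large that $\Delta\le\Delta_0$. In the cubic model, $\nu=0$, all solitons with $1-\omega<\Delta_0$ are stable, at every velocity.}

\medskip\noindent(II) \emph{A Type 2 soliton with $\omega<-\Delta$ and $1+\omega<\Delta_0$ is stable if the expression (\ref{slope}) is nonnegative. For large $\nu$, these solitons fill the nonempty interval $\omega_{\rm cr}\le\omega<-1+\Delta_0$, with $\omega_{\rm cr}$ obeying Eq.~(\ref{cr}).}

\medskip\noindent(III) \emph{A quiescent Type 2 soliton with $\omega<-\Delta$ has a purely growing mode if the expression (\ref{slope}) is negative. Hence, for $c=0$ and large $\nu$, $\omega_{\rm cr}$ is an exact stability border, and}
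\[
1+\omega_{\rm cr}=\left(\frac{54}{5\pi^2\nu}\right)^{1/3}(1+o(1)).
\]

The instability in (III) is statement (A), and needs no small parameter. In particular, for every $\nu>27/160$ the quiescent solitons sufficiently close to $\omega=-1$ are unstable.

\section{Conclusion}

We have proved that both families of BG solitons in the cubic-quintic medium contain spectrally stable members at every velocity. For a strong quintic term and $c^2<13/15$, the Type 1 family is stable all the way to its existence border. The same proof covers the usual cubic BG solitons near the upper edge of the gap. For quiescent Type 2 solitons, the lower stability border has been found exactly at large $\nu$. The physical reason for the absence of oscillatory instability is that the soliton acts on waves of the opposite band as a repulsive potential, Eq.~(\ref{Gamma}), and so cannot trap them. In addition, Eqs.~(\ref{bound}) and (\ref{explicit}) exclude nonoscillatory and low-frequency instabilities of Type 1 solitons in the explicit range $\omega>\sqrt{2/27}\approx0.27$, $c^2<13/15$, at all $\nu$.

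The width $\Delta_0$ comes from a compactness argument, and its value has not been estimated. We have not addressed nonlinear stability, high-frequency instabilities deep in the gap, or the necessity of the condition in (II) for moving solitons.

\begin{thebibliography}{99}
\bibitem{VK} N.~G. Vakhitov and A.~A. Kolokolov, Radiophys. Quantum Electron. \textbf{16}, 783 (1973); M.~I. Weinstein, SIAM J. Math. Anal. \textbf{16}, 472 (1985).
\bibitem{exact} A.~B. Aceves and S. Wabnitz, Phys. Lett. A \textbf{141}, 37 (1989); D.~N. Christodoulides and R.~I. Joseph, Phys. Rev. Lett. \textbf{62}, 1746 (1989).
\bibitem{Eggleton} B.~J. Eggleton, R.~E. Slusher, C.~M. de Sterke, P.~A. Krug and J.~E. Sipe, Phys. Rev. Lett. \textbf{76}, 1627 (1996).
\bibitem{AM} J. Atai and B.~A. Malomed, Phys. Lett. A \textbf{284}, 247 (2001); arXiv:nlin/0105039.
\bibitem{DA} S. Dasanayaka and J. Atai, Phys. Lett. A \textbf{375}, 225 (2010); Phys. Rev. E \textbf{88}, 022921 (2013).
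\bibitem{IA} M.~J. Islam and J. Atai, \emph{Moving Bragg grating solitons in a grating-assisted coupler with cubic-quintic nonlinearity}, conference paper (SciTePress, 2017).
\bibitem{MT} B.~A. Malomed and R.~S. Tasgal, Phys. Rev. E \textbf{49}, 5787 (1994).
\bibitem{BPZ} I.~V. Barashenkov, D.~E. Pelinovsky and E.~V. Zemlyanaya, Phys. Rev. Lett. \textbf{80}, 5117 (1998); M. Chugunova and D. Pelinovsky, SIAM J. Appl. Dyn. Syst. \textbf{5}, 66 (2006).
\bibitem{KS} T. Kapitula and B. Sandstede, SIAM J. Math. Anal. \textbf{33}, 1117 (2002).
\bibitem{PS} D.~E. Pelinovsky and Y. Shimabukuro, Lett. Math. Phys. \textbf{104}, 21 (2014); arXiv:1304.1748.
\bibitem{BC} N. Boussa\"{\i}d and A. Comech, J. Funct. Anal. \textbf{277}, 108289 (2019); arXiv:1705.05481.
\bibitem{BCLM} N. Boussa\"{\i}d, A. Comech, J. L\"uhrmann and M. McNulty, \emph{On the point spectrum and virtual levels of the linearization at solitary waves in the Gross--Neveu model}, arXiv:2612.48702.
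\bibitem{CGG} A. Comech, M. Guan and S. Gustafson, Ann. Inst. H. Poincar\'e C \textbf{31}, 639 (2014); arXiv:1209.1146.
\bibitem{ARSV} D. Aldunate, J. Ricaud, E. Stockmeyer and H. Van Den Bosch, Commun. Math. Phys. \textbf{401}, 227 (2023).
\bibitem{BCS} G. Berkolaiko, A. Comech and A. Sukhtayev, Nonlinearity \textbf{28}, 577 (2015).
\bibitem{JKC} L.~A. Jacobs, A. Khare and F. Cooper, \emph{Stability of solitary waves in the generalized massive Thirring model}, arXiv:2612.03044.
\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, SIAM J. Math. Anal. \textbf{39}, 1070 (2007); Y. Martel, arXiv:2110.01492.
\bibitem{Agmon} S. Agmon, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{2}, 151 (1975).
\end{thebibliography}

\end{document}
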